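\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MN}{\mathcal{MN}}
\newcommand{\pf}{\noindent\textbf{Proof}. }
\newcommand{\done}{\ $\Box$\medskip}
\newtheorem{THE}{Theorem}[section]
\newtheorem{LE}[THE]{Lemma}
\newtheorem{PROP}[THE]{Proposition}
\newtheorem{DEF}[THE]{Definition}
\newtheorem{COR}[THE]{Corollary}
\newtheorem{RMK}[THE]{Remark}

\begin{document}
\title{Morse--Novikov Numbers and Connected Sums of Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the conjecture of Chen, Endo and Pajitnov that the Morse--Novikov number of a link, taken in an arbitrary regular cohomology class, is additive under connected sum. The answer depends on the value of the class on the meridian of the summed component. If this value is not zero, additivity holds for all links. This extends Baker's theorem for knots. If it is zero, additivity fails in both directions: the number of the sum, minus those of the summands, takes exactly the values $2,0,-2,-4,\ldots$.
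\end{abstract}

\section*{Introduction}

The Morse--Novikov number of a knot measures how far its exterior is from fibering over the circle. Baker proved in [Ba] that it is additive under connected sum. A link has one such number for each regular cohomology class, and our purpose is to decide when these numbers are additive.

There are two cases, which behave quite differently. We describe them in turn, together with the earlier work that bears on them.

\subsection*{Part 1 : Additivity}

Let $M\subset S^3$ be a compact connected 3-manifold bounded by one or more tori, for example the exterior $E(L)$ of a link $L$. A class $\xi\in H^1(M,\Z)$ is \textbf{regular} if its restriction to each boundary torus is nonzero. A \textbf{regular Morse map} is a map $f:M\to \R/\Z$ with nondegenerate critical points, whose restriction to $\partial M$ has no critical points. The \textbf{Morse--Novikov number} $\MN(M,\xi)$ is the least number of critical points of a regular Morse map in the class $\xi$. We write $\MN(L,\xi)$ when $M=E(L)$. In this case $\xi$ is determined by its values on the meridians.

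Circle valued Morse theory is due to Novikov [N]. The number above was introduced by Pajitnov, Rudolph and Weber [PRW], for the class with value 1 on each meridian. They proved subadditivity for knots and recorded the question of Boileau and Weber whether equality holds. Goda [G]\ had already studied a closely related invariant, the handle number. Manjarrez-Guti\'errez [MG] proved equality for a-small knots, and Baker proved it in general.\\

\noindent\textbf{Additivity Theorem for knots} (Baker)\newline
\emph{For any two knots, $\MN(K_1\#K_2)=\MN(K_1)+\MN(K_2)$.}\\

Now let $L=L_1\#L_2$ be a connected sum of links, taken along components $K_1\subset L_1$ and $K_2\subset L_2$. Let $\mu$ be the meridian of $K=K_1\#K_2$. The summing sphere meets $E(L)$ in an annulus with core $\mu$, which divides $E(L)$ into $E(L_1)$ and $E(L_2)$. We call a class $\xi$ on $E(L)$ \textbf{admissible} if $\xi$ and its restrictions $\xi_1,\xi_2$ are all regular.\\

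\noindent\textbf{Q}. Is $\MN(L,\xi)=\MN(L_1,\xi_1)+\MN(L_2,\xi_2)$ for every admissible $\xi$?\\

Additivity in this generality was conjectured by Chen, Endo and Pajitnov ([CEP], Conjecture 9.4). The main result of the first part, Theorem \ref{THE:additive}, proves it whenever $\xi(\mu)\neq0$. No assumption is made on the links, which may be split, or on the signs and divisibility of the periods.

The strategy is the one known from the work of Goda and Baker: find an incompressible level surface for a minimal map, and then cut along product discs. For a general class the levels may be disconnected, and they cross the annulus several times. We handle this by counting critical points with signs (Section 1), after which every geometric step follows from one lemma of Casson and Gordon (Sections 2 and 3).

\subsection*{Part 2 : Failure of additivity}

Admissibility does not force $\xi(\mu)\neq0$, because a class may vanish on a meridian and not on the longitude. The second part deals with this case. Define the \textbf{defect} by
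\[
\delta=\MN(L,\xi)-\MN(L_1,\xi_1)-\MN(L_2,\xi_2).
\]
In Section 4 we prove that $\delta\le2$, with equality whenever both summands are fibered. Thus even subadditivity fails, already for two Hopf links.

The opposite inequality fails by an unbounded amount. In Section 5 we consider the link made of a sum of $j$ trefoils and $r$ of its meridian circles. In a natural class its Morse--Novikov number is
\[
2\max(r-1,\,j).
\]
A maximum appears, and not a sum, because one pair of critical points can serve a trefoil and a meridian circle at the same time. It follows that the defects are exactly the even integers not exceeding 2 (Theorem \ref{THE:values}). This absorption of two-bridge summands is modelled on the degeneration of tunnel numbers found by Morimoto [Mo] and Kobayashi [K]. Their results are not used, since here the numbers can be computed exactly. The computation needs a twisted Novikov inequality, whose proof is recalled in an appendix.

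\section{Cut Surfaces and the Signed Count}

By a \textbf{cobordism} we mean a compact oriented 3-manifold $W$ with a decomposition $\partial W=B_0\cup V\cup B_1$, where $V=\partial B_0\times[0,1]$. The surfaces $B_0$ and $B_1$ are the lower and upper \textbf{ends}, and $V$ is the \textbf{vertical boundary}. Nothing is assumed to be connected, and an end may be empty. A Morse function $g:W\to[0,1]$ is required to satisfy $g^{-1}(i)=B_i$ for $i=0,1$, to be the projection on $V$, and to have its critical points in the interior. Corners are smoothed without comment. The result of cutting $W$ along a surface $D$ is written $W|D$.

\begin{DEF}
If $g$ is a Morse function or map with $c_k$ critical points of index $k$, its \textbf{signed count} is
\[
\nu(g)=c_1+c_2-c_0-c_3 .
\]
The minimum of $\nu(g)$ over the Morse functions on a cobordism $W$ is denoted by $\nu(W)$.
\end{DEF}

Suppose $W$ is connected. After ordering the critical points by index, the level $F$ between indices 1 and 2 is connected. Counting Euler characteristics gives
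\begin{equation}\label{eq:nu}
\nu(g)=\tfrac12\left(\chi(B_0)+\chi(B_1)\right)-\chi(F).
\end{equation}
In particular the minimum exists. It is additive over the components of $W$.

Suppose that every component of $W$ meets both ends. Then the points of index 0 cancel against points of index 1, and those of index 3 against points of index 2 (cf.\ [Mi], Theorem 8.1). These cancellations preserve $\nu$. In this case, therefore, $W$ has a Morse function with exactly $\nu(W)$ critical points.

Now fix a manifold $M\subset S^3$ and a regular class $\xi$, as in the introduction.

\begin{DEF}
A \textbf{cut surface} is a compact, cooriented, properly embedded surface $\Sigma\subset M$ dual to $\xi$, which meets each boundary torus in parallel essential curves, all cooriented in the same direction.
\end{DEF}

Then $M|\Sigma$ is a cobordism whose ends are copies of $\Sigma$. Every regular level of a regular Morse map in the class $\xi$ is a cut surface. Conversely, every Morse function on $M|\Sigma$ closes up to a regular Morse map in the class $\xi$.

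\begin{LE}\label{LE:closed}
If $S$ is a closed component of a cut surface $\Sigma$, then $\Sigma'=\Sigma-S$ is a cut surface and $\nu(M|\Sigma')\le\nu(M|\Sigma)$.
\end{LE}

\pf The surface $S$ separates $S^3$, and hence $M$. So $\Sigma'$ is still dual to $\xi$, and the two copies of $S$ lie in different components of $M|\Sigma$. Say they lie in the upper end of $W'$ and in the lower end of $W''$.

Take a minimizing function, and rescale it to have range $[0,\frac12]$ on $W'$ and $[\frac12,1]$ on $W''$. Glue along $S$, and attach product collars to the rest of the upper end of $W'$ and to the rest of the lower end of $W''$. The result is a Morse function on $M|\Sigma'$ with the same critical points.\done

\begin{PROP}\label{PROP:min}
The number $\MN(M,\xi)$ is the minimum of $\nu(M|\Sigma)$ over all cut surfaces. In particular $\MN(M,\xi)\le\nu(f)$ for every regular Morse map $f$ in the class $\xi$.
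\end{PROP}

\pf If $\Sigma$ is a regular level of $f$, then $\nu(M|\Sigma)\le\nu(f)$, and $\nu(f)$ is at most the number of critical points of $f$.

Conversely, let $\Sigma$ be a cut surface. By Lemma \ref{LE:closed} we may assume that it has no closed components. Then each component of $M|\Sigma$ meets the vertical boundary, and so meets both ends. Hence $M|\Sigma$ has a Morse function with $\nu(M|\Sigma)$ critical points, and $\MN(M,\xi)\le\nu(M|\Sigma)$.\done

Since $c_0-c_1+c_2-c_3=\chi(M)=0$ for a regular Morse map, Morse--Novikov numbers are even.

\begin{LE}[Gluing]\label{LE:glue}
Let $A$ be a torus or a properly embedded annulus which divides $M$ into $M_1$ and $M_2$. If $\xi|_A\neq0$, then the restrictions $\xi_1,\xi_2$ are regular, and
\[
\MN(M,\xi)\le\MN(M_1,\xi_1)+\MN(M_2,\xi_2).
\]
\end{LE}

\pf The only new boundary component of $M_i$ is a torus containing $A$, so $\xi_i$ is regular. Take minimal maps $f_i$ on $M_i$. A fibration of a torus over the circle is isotopic to the linear fibration in its class. After isotopies supported in collars, we may therefore assume that $f_1$ and $f_2$ restrict to the same linear fibration of $A$. If $A$ is an annulus, we may also assume that both are linear along the circles parallel to $\partial A$ in the adjacent boundary.

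The maps now fit together. On both sides of $A$ their derivative along a fixed family of circles parallel to $A$ is positive. Smoothing preserves this, so it creates no critical points on $M$ or on $\partial M$. The resulting class restricts to $\xi_1$ and $\xi_2$. It equals $\xi$ because $A$ is connected.\done

\section{Discs and Spheres}

Let $W$ be a connected cobordism with no sphere components in its ends. A \textbf{Heegaard surface} is a connected surface $F$, with boundary $\partial B_0\times\{\frac12\}$, which divides $W$ into two compression bodies running from $F$ to $B_0$ and to $B_1$. Here a compression body is obtained from $F\times[0,1]$ by attaching 2-handles on one side and filling all resulting spheres with balls. Heegaard surfaces are exactly the middle levels appearing in (\ref{eq:nu}).

A simple closed curve in a surface is called \textbf{essential} if it bounds no disc there. We use the following form of Haken's lemma, which is contained in [CG], Lemma 1.1.

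\begin{THE}[Haken, Casson--Gordon]\label{THE:CG}
Let $F$ be a Heegaard surface for $W$. After an isotopy of $F$:

\noindent (a) If an essential curve in an end bounds a disc in $W$, then it bounds a properly embedded disc $D$ which meets $F$ in one circle and misses complete disc systems of the two compression bodies.

\noindent (b) If $W$ contains a sphere which bounds no ball, then it contains such a sphere meeting $F$ in one circle.
\end{THE}

In case (a), suppose $\partial D\subset B_0$. We regard $W|D$ as a cobordism by including the two copies of $D$ in the lower end. The case $\partial D\subset B_1$ is symmetric.

\begin{COR}\label{COR:CG}
The disc in (a) can be chosen so that $\nu(W|D)\le\nu(W)-1$.

If every sphere in $W$ separates, then the sphere in (b) can be chosen so that the corresponding decomposition $W=W'\#W''$ satisfies
\[
\nu(W')+\nu(W'')\le\nu(W)-2 .
\]
\end{COR}

\pf Choose $F$ realizing $\nu(W)$. In case (a), the disc $D$ meets the upper compression body in a disc and the lower one in an annulus. This annulus lies in the product $B_0\times[0,1]$ left by cutting along the disc system, where it is isotopic to a vertical annulus. Hence surgery of $F$ along the circle $F\cap D$ gives Heegaard surfaces for the components of $W|D$. Both $\chi(B_0)$ and $\chi(F)$ increase by 2, so the quantity (\ref{eq:nu}) decreases by 1.

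In case (b), surgery along the circle gives Heegaard surfaces for $W'$ and $W''$. Now $\chi(F)$ increases by 2 and the ends are unchanged.\done

\begin{RMK}\label{RMK:irreducible}
If $W$ is irreducible, two properly embedded discs with the same boundary are isotopic. The first inequality then holds for every disc whose boundary is essential in an end.
\end{RMK}

A \textbf{product disc} is a properly embedded disc whose boundary consists of an arc $\beta_0\subset B_0$, an arc $\beta_1\subset B_1$, and two vertical arcs $v,v'\subset V$. For such a disc $D$, the two copies of $D$ are included in the vertical boundary of $W|D$. The next lemma is a version of Goda's result on product decompositions [G]. We deduce it from Corollary \ref{COR:CG}.

\begin{LE}\label{LE:product}
Let $W$ be an irreducible cobordism whose ends have no closed components. If $D$ is a product disc, then $\nu(W|D)\le\nu(W)$.
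\end{LE}

\pf We may assume that $W$ is connected. Attach a band $b$ to $B_0$, preserving orientability, whose core $\gamma$ joins the endpoints of $\beta_0$. Attach $b\times[0,1]$ to $W$ accordingly, along neighborhoods of $v$ and $v'$. Morse functions extend over $b\times[0,1]$ with no new critical points.

Let $\alpha_i=\beta_i\cup(\gamma\times\{i\})$, for $i=0,1$. Attach a 2-handle to the upper end along $\alpha_1$, and call the resulting cobordism $X$. Then
\[
\nu(X)\le\nu(W)+1 .
\]
The ends of $X$ are $B_0\cup b$ and a copy of $B_1$ cut along $\beta_1$, so they have no closed components. The 2-handle cancels the 1-handle $b\times[0,1]$. Thus $X$ is diffeomorphic to $W$ as a manifold, and is irreducible.

Let $\Delta$ be the union of $\gamma\times[0,1]$ and the core of the 2-handle. Then $D'=D\cup\Delta$ is a disc with boundary $\alpha_0$. This curve is essential in the lower end, because it crosses the cocore of $b$ once. By Remark \ref{RMK:irreducible},
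\[
\nu(X|D')\le\nu(X)-1\le\nu(W).
\]

It remains to identify $X|D'$. The two added handles together form a product neighborhood of $\Delta$. So $X|D'$ is $W|D$ with two balls attached, each along a disc, which does not change the manifold. The curves dividing the lower from the upper end are unchanged away from $D$. Along each copy of $D$ they run across, from the midpoint of $v$ to the midpoint of $v'$. Up to isotopy these are the dividing curves of $W|D$, so the two cobordisms are isomorphic.\done

\section{Additivity}

A cut surface $\Sigma$ is \textbf{incompressible} if no essential curve in an end of $M|\Sigma$ bounds a disc in $M|\Sigma$. For knots, the following fact is proved in [Ba].

\begin{PROP}\label{PROP:incompressible}
There is an incompressible cut surface $\Sigma$ without closed components such that $\nu(M|\Sigma)=\MN(M,\xi)$.
\end{PROP}

\pf By Lemma \ref{LE:closed} and Proposition \ref{PROP:min}, the value $\MN(M,\xi)$ is attained by cut surfaces without closed components. Among them, choose $\Sigma$ to minimize
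\[
\kappa(\Sigma)=\sum_S\left(2-\chi(S)\right)^2 ,
\]
where $S$ runs over the components of $\Sigma$.

Surgery along an essential curve lowers $\kappa$. Indeed, if the curve does not separate its component $S$, then $2-\chi(S)$ drops by 2. If it separates, then $2-\chi(S)$ is split into two positive summands.

Suppose that an essential curve $\alpha$, say in the lower end, bounds a disc in $W=M|\Sigma$. Choose the disc $D$ as in Corollary \ref{COR:CG}, and let $\Sigma'$ be the cut surface obtained by compressing $\Sigma$ along $D$. Then $M|\Sigma'$ is obtained from $W|D$ by attaching one 2-handle to the upper end, along the other copy of $\alpha$. Hence
\[
\nu(M|\Sigma')\le\nu(W|D)+1\le\nu(W).
\]
Deleting the closed components of $\Sigma'$ increases neither $\nu$ nor $\kappa$. This contradicts the choice of $\Sigma$.\done

\begin{THE}\label{THE:annulus}
Let $M$ be irreducible, and let $A$ be a properly embedded annulus which divides $M$ into $M_1$ and $M_2$. If $\xi$ is regular and does not vanish on the core of $A$, then
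\[
\MN(M,\xi)=\MN(M_1,\xi_1)+\MN(M_2,\xi_2).
\]
\end{THE}

\pf One inequality is Lemma \ref{LE:glue}. For the other, take $\Sigma$ as in Proposition \ref{PROP:incompressible}. Orient the core of $A$ so that $\xi$ has value $k>0$ on it.

Isotope $A$ so that it is transverse to $\Sigma$, and so that each circle of $\partial A$ crosses $\partial\Sigma$ exactly $k$ times, always positively. No arc of $A\cap\Sigma$ has both endpoints on one circle of $\partial A$, since the two crossings would have opposite signs. So there are exactly $k$ arcs, each running across $A$, and all cooriented in the same direction. Since $k>0$, every circle of $A\cap\Sigma$ bounds a disc in $A$.

These circles can be removed in the usual way. A circle innermost in $A$ bounds a disc in $\Sigma$, by incompressibility. Inside that disc take an innermost circle. It bounds a disc in $\Sigma$ whose interior misses $A$, and it also bounds a disc in $A$. The two discs form a sphere, which bounds a ball. Pushing $A$ across this ball lowers the number of circles.

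We may thus assume that $A$ meets $W=M|\Sigma$ in $k$ product discs. The cobordism $W$ is irreducible: a sphere in $W$ bounds a ball in $M$, and this ball misses $\Sigma$ because $\Sigma$ has no closed components. Cutting along a product disc preserves the hypotheses of Lemma \ref{LE:product}, so we can apply that lemma $k$ times.

The result is the disjoint union of the cobordisms $M_i|\Sigma_i$, where $\Sigma_i=\Sigma\cap M_i$. Each $\Sigma_i$ is dual to $\xi_i$, and its boundary cuts $\partial M_i$ into vertical annuli, so it is a cut surface. Therefore
\[
\MN(M,\xi)=\nu(W)\ge\nu(M_1|\Sigma_1)+\nu(M_2|\Sigma_2),
\]
and Proposition \ref{PROP:min} finishes the proof.\done

To remove the hypothesis of irreducibility we need a formula for split links. Every link is uniquely a split union of nonsplit sublinks, its \textbf{blocks}. A regular class induces a regular class on each block, with the same values on the meridians. We use the same letter for it.

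\begin{PROP}\label{PROP:split}
If $L$ has blocks $J_1,\ldots,J_s$, then
\[
\MN(L,\xi)=\sum_{i=1}^s\MN(J_i,\xi)+2(s-1).
\]
\end{PROP}

\pf Suppose that $L$ is the split union of nonempty links $L'$ and $L''$. Choose minimizing cut surfaces for them, without closed components. Their union is a cut surface for $L$. Its cobordism is formed by taking the connected sum of one component from each of the two original cobordisms. Taking the connected sum of Heegaard surfaces and using (\ref{eq:nu}), we get
\begin{equation}\label{eq:split}
\MN(L,\xi)\le\MN(L',\xi)+\MN(L'',\xi)+2 .
\end{equation}
By induction on $s$, it suffices to prove the reverse inequality for \emph{some} splitting, when $s>1$.

Take $\Sigma\subset E(L)$ as in Proposition \ref{PROP:incompressible}, and a splitting sphere meeting $\Sigma$ in as few circles as possible. If there is a circle, then incompressibility provides, as above, a disc in $\Sigma$ which meets the sphere exactly in its boundary. Surgery along this disc gives two spheres. One of them splits $L$ and has fewer circles. So the sphere misses $\Sigma$, and $W=E(L)|\Sigma$ is reducible.

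Corollary \ref{COR:CG} now gives a sphere $S$ in a component of $W$. It bounds no ball in $E(L)$, since such a ball would miss $\Sigma$ and lie in $W$. So $S$ splits $L$ into links $L'$ and $L''$, and splits $\Sigma$ into cut surfaces for them. The inequality of the corollary gives the reverse of (\ref{eq:split}).\done

\begin{THE}\label{THE:additive}
Let $L=L_1\#L_2$, and let $\xi$ be a regular class with $\xi(\mu)\neq0$. Then $\xi$ is admissible, and
\[
\MN(L,\xi)=\MN(L_1,\xi_1)+\MN(L_2,\xi_2).
\]
\end{THE}

\pf Admissibility is part of Lemma \ref{LE:glue}. Let $L_i$ have $s_i$ blocks, and let $J_i$ be the block containing $K_i$. The manifold $E(J_1\#J_2)$ is the union of two irreducible manifolds along an incompressible annulus, so it is irreducible. Theorem \ref{THE:annulus} therefore gives additivity for $J_1\#J_2$.

The blocks of $L$ are $J_1\#J_2$ and the remaining blocks of $L_1$ and $L_2$. Their number $s$ satisfies $s-1=(s_1-1)+(s_2-1)$. Now apply Proposition \ref{PROP:split} to the three links.\done

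\section{Classes Vanishing on the Meridian}

From now on $\xi(\mu)=0$. The levels of a regular Morse map are then parallel to the boundary of the summing annulus, and both inequalities in Theorem \ref{THE:annulus} break down.

\begin{LE}\label{LE:fill}
Let $\xi$ be a regular class on $E(L)$ which vanishes on the meridian of a component $K$. Then $\xi$ extends to a regular class on $E(L-K)$, and
\[
\MN(L-K,\xi)\le\MN(L,\xi).
\]
\end{LE}

\pf Since $\xi\ne0$, the link $L-K$ is not empty. A regular Morse map in the class $\xi$ fibers the torus around $K$ by meridians. So it extends over the solid torus without critical points, with meridian discs as levels.\done

\begin{PROP}\label{PROP:bounds}
Let $\xi$ be an admissible class for $L=L_1\#L_2$ with $\xi(\mu)=0$. Then
\begin{align*}
\MN(L,\xi)&\le\MN(L_1,\xi_1)+\MN(L_2,\xi_2)+2,\\
\MN(L,\xi)&\ge\MN(L_1-K_1,\xi_1)+\MN(L_2-K_2,\xi_2)+2 .
\end{align*}
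\end{PROP}

\pf The link $L-K$ is the split union of the nonempty links $L_1-K_1$ and $L_2-K_2$. So the second inequality follows from Lemma \ref{LE:fill} and Proposition \ref{PROP:split}.

For the first, consider a neighborhood of the union of the summing annulus and the torus around $K$. It is a product $P\times S^1$, where $P$ is a pair of pants and the circle factor is $\mu$. It is joined along tori to copies of $E(L_1)$ and $E(L_2)$.

On $P\times S^1$ the class $\xi$ is pulled back from $P$. Its periods $a_1$, $a_2$ and $a_1+a_2$ on the three boundary circles are nonzero, by admissibility. Identify $P$ with a large disc in $\mathbb{C}$ minus small discs around $0$ and $1$. The map
\[
\frac1{2\pi}\arg\left(z^{a_1}(z-1)^{a_2}\right)
\]
represents the class and is a covering on each boundary circle. Its only critical point is a saddle, at $z=a_1/(a_1+a_2)$.

The pullback of this map to $P\times S^1$ has one critical circle, which can be perturbed into two nondegenerate critical points. Now apply Lemma \ref{LE:glue} twice.\done

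\begin{COR}
If $\xi$ is admissible, $\xi(\mu)=0$, and both $\xi_1$ and $\xi_2$ are represented by fibrations, then $\MN(L,\xi)=2$.
\end{COR}

For example, take a chain of three rings, which is the sum of two Hopf links. Let $\xi$ have the values $1,0,1$ on its meridians, oriented so that both linking numbers are $1$. The exterior of a Hopf link is $T^2\times[0,1]$, where every nonzero class is fibered. So the defect is $2$.

\section{Absorption of Trefoils}

For $r\ge1$ and $j\ge0$, let $C(r,j)$ be the link consisting of a knot $K$, the sum of $j$ right-handed trefoils, together with $r$ disjoint meridian circles of $K$. We call these circles the \textbf{keys}, and orient them to link $K$ positively. Let $\xi$ be the class with value 0 on the meridian $\mu$ of $K$, and value 1 on the meridian of each key. It has value $r$ on the longitude of $K$, so it is regular.

Summing along the components $K$ gives
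\begin{equation}\label{eq:sum}
C(r,j)\,\#\,C(r',j')=C(r+r',\,j+j'),
\end{equation}
and $\xi$ restricts to the corresponding classes of the summands. In particular it is admissible.

The exterior of $C(r,0)$ is $P\times S^1$, where $P$ is a disc with $r$ holes and the circle factor is $\mu$. Tying a knot $T$ in $K$ has the following standard description. Remove $\Omega\times S^1$, where $\Omega$ is a disc in the interior of $P$. Then glue in $E(T)$, with its meridian along $S^1$ and its longitude along $\partial\Omega$. If $T$ is trivial, nothing changes.

\begin{LE}\label{LE:bridge}
Let $T$ be a knot in two-bridge position, possibly trivial. Then $E(T)$ is a cobordism in which each end consists of two meridional annuli, and the annuli of the two ends alternate around the boundary torus. It has a Morse function with exactly two critical points, of indices 1 and 2.
\end{LE}

\pf The bridge sphere meets $E(T)$ in a sphere $Q$ with four holes. Let $V$ be a thin neighborhood of $\partial Q$ in $\partial E(T)$. Its complement consists of four annuli. The two above $Q$ form $B_1$, and the two below form $B_0$.

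In the upper ball there is a disc separating the two bridges. It cuts the upper half of $E(T)$ into two exteriors of unknotted arcs, each the product of an annulus and an interval. So the upper half is obtained from $Q\times[0,1]$ by attaching one 2-handle. The lower half is symmetric.\done

The point of the lemma is that a saddle times a circle has a neighborhood with exactly this boundary pattern.

\begin{THE}\label{THE:formula}
$\MN(C(r,j),\xi)=2\max(r-1,\,j)$.
\end{THE}

\pf \emph{Upper bound.} Put $s=\max(r-1,j)$. Let $P$ be a large disc in $\mathbb{C}$ minus small discs around $1,\ldots,r$, and consider
\[
h(z)=\frac1{2\pi}\arg\,(z-1)(z-2)\cdots(z-r).
\]
This map is a covering on each boundary circle. By Rolle's theorem it has exactly $r-1$ critical points, all nondegenerate saddles. Introduce $s-(r-1)$ cancelling pairs, each consisting of a saddle and a local maximum. Now $h$ has $s$ saddles. Pull it back to $P\times S^1$.

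Each saddle has a small octagonal neighborhood $\Omega$. Its boundary consists of two arcs in a higher level, two arcs in a lower level, and four arcs transverse to the levels. So $\Omega\times S^1$ is a cobordism with the boundary pattern of Lemma \ref{LE:bridge}. Replace it by $E(T)$, carrying the function of that lemma suitably rescaled. Here $T$ is a trefoil for $j$ of the saddles, and is trivial for the others. The gluing can be made to match the longitude with $\partial\Omega$, because twisting along $\mu$ preserves the boundary values.

Finally, perturb each circle of local maxima into one point of index 2 and one of index 3. Such a pair contributes nothing to the signed count. We obtain a regular Morse map $f$ on the exterior of $C(r,j)$ with $\nu(f)=2s$. Its class has the same values as $\xi$ on the meridians. By Proposition \ref{PROP:min}, $\MN(C(r,j),\xi)\le2s$.

\smallskip
\emph{First lower bound.} Deleting $K$ leaves the unlink with $r$ components. Lemma \ref{LE:fill} and Proposition \ref{PROP:split} give $\MN(C(r,j),\xi)\ge2(r-1)$.

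\smallskip
\emph{Second lower bound.} Let $E$ be the exterior of $C(r,j)$. Define a character $\rho:H_1(E,\Z)\to\F_3^\times$ by $\rho(\mu)=-1$, and $\rho=1$ on the meridians of the keys. Let $\Lambda_\rho$ be the local system over $\Lambda=\F_3((t))$ with monodromy $\gamma\mapsto\rho(\gamma)t^{\xi(\gamma)}$.

The manifold $E$ is the union, along tori, of $j$ trefoil exteriors $E(T)$ and a product $P'\times S^1$. The circle factor has monodromy $-1\neq1$. By the K\"unneth formula, $P'\times S^1$ and the tori have no homology with these coefficients. The class $\xi$ vanishes on each $E(T)$, so the Mayer--Vietoris sequence gives
\[
H_1(E,\Lambda_\rho)=\left(H_1(E(T),\rho)\otimes_{\F_3}\Lambda\right)^{j}.
\]
The Alexander module of the trefoil is $\Z[x^{\pm1}]/(x^2-x+1)$, and $x^2-x+1$ vanishes at $x=-1$ in $\F_3$. So $H_1(E(T),\rho)$ has dimension one, and $H_1(E,\Lambda_\rho)$ has dimension $j$. The inequality in the appendix gives $\MN(C(r,j),\xi)\ge2j$.\done

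\begin{THE}\label{THE:values}
Let $a\ge b\ge0$ and $c>b$ be integers with $a\le c\le a+b+1$. Then there are links $L_1,L_2$ and an admissible class $\xi$ such that
\[
\MN(L_1,\xi_1)=2a,\qquad\MN(L_2,\xi_2)=2b,\qquad\MN(L_1\#L_2,\xi)=2c .
\]
The defects of admissible classes, over all pairs of links, are exactly the integers $2,0,-2,-4,\ldots$.
\end{THE}

\pf If $c>a$, take $L_1=C(a+1,0)$ and $L_2=C(c-a,b)$. By (\ref{eq:sum}) their sum is $C(c+1,b)$. If $c=a$, then $a>b$, and we take $L_1=C(1,a)$ and $L_2=C(b+1,0)$. Their sum is $C(b+2,a)$. In both cases Theorem \ref{THE:formula} gives the three values stated.

The choice $a=b$ and $c=a+1$ has defect $2-2a$, so every even integer not exceeding 2 occurs. Conversely, every defect is even, and is at most 2 by Theorem \ref{THE:additive} and Proposition \ref{PROP:bounds}.\done

\begin{RMK}
In these examples the number of the sum can be arbitrarily close, in ratio, to half the total of the summands. It is never smaller than the number of either summand. We do not know whether the latter is true for all links with $\xi(\mu)=0$.
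\end{RMK}

\section*{Appendix}

The inequality used in Section 5 is a twisted form of Novikov's inequality [N]; compare Goda and Pajitnov [GP]. Let $\F$ be a field and let $\rho:H_1(M,\Z)\to\F^\times$ be a character. Let $\Lambda=\F((t))$ be the field of Laurent series with finitely many negative powers. Write $\Lambda_\rho$ for the local system with monodromy $\gamma\mapsto\rho(\gamma)t^{\xi(\gamma)}$.

\bigskip
\noindent\textbf{Novikov Inequality} \emph{For every regular class $\xi$,}
\[
\MN(M,\xi)\ge2\dim_\Lambda H_1(M,\Lambda_\rho).
\]

\pf Let $f$ be a regular Morse map in the class $\xi$, with $c_k$ critical points of index $k$. Let $\Sigma$ be a regular level, and put $W=M|\Sigma$. Up to homotopy, $W$ is obtained from its lower end by attaching $c_k$ cells of dimension $k$, for each $k$.

Let $i_0,i_1:C_*(\Sigma,\rho)\to C_*(W,\rho)$ be the cellular chain maps induced by the two ends. Then $H_*(M,\Lambda_\rho)$ is the homology of the mapping cone of
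\[
i_0-t\,i_1:\ C_*(\Sigma,\rho)\otimes\Lambda\longrightarrow C_*(W,\rho)\otimes\Lambda .
\]
The map $i_0$ is injective. Looking at the lowest power of $t$ shows that $i_0-t\,i_1$ is injective too. So the homology is that of the cokernel, which has dimension $c_k$ in degree $k$. Hence $c_k\ge\dim H_k(M,\Lambda_\rho)$.

Finally $H_0(M,\Lambda_\rho)=0$ because $\xi\neq0$, and $H_3(M,\Lambda_\rho)=0$ because $M$ has boundary. Since $\chi(M)=0$, the spaces $H_1$ and $H_2$ have the same dimension, and the inequality follows.\done

\begin{center}
{\footnotesize REFERENCES}
\end{center}
{\small
\noindent [Ba] K.L. BAKER, The Morse--Novikov number of knots under connected sum and cabling, \emph{J. Topol.} \textbf{14} (2021) 1351--1368

\noindent [CG] A.J. CASSON and C.McA. GORDON, Reducing Heegaard splittings, \emph{Topology Appl.} \textbf{27} (1987) 275--283

\noindent [CEP] L. CHEN, H. ENDO and A. PAJITNOV, Morse--Novikov theory for links, arXiv:2606.24009 (2026)

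\noindent [G]\ H. GODA, Heegaard splitting for sutured manifolds and Murasugi sum, \emph{Osaka J. Math.} \textbf{29} (1992) 21--40

\noindent [GP] H. GODA and A. PAJITNOV, Twisted Novikov homology and circle-valued Morse theory for knots and links, \emph{Osaka J. Math.} \textbf{42} (2005) 557--572

\noindent [K] T. KOBAYASHI, A construction of arbitrarily high degeneration of tunnel numbers of knots under connected sum, \emph{J. Knot Theory Ramifications} \textbf{3} (1994) 179--186

\noindent [MG] F. MANJARREZ-GUTI\'ERREZ, Additivity of handle number and Morse--Novikov number of a-small knots, \emph{Topology Appl.} \textbf{160} (2013) 117--125

\noindent [Mi] J. MILNOR, \emph{Lectures on the h-Cobordism Theorem}, Princeton University Press 1965

\noindent [Mo] K. MORIMOTO, There are knots whose tunnel numbers go down under connected sum, \emph{Proc. AMS} \textbf{123} (1995) 3527--3532

\noindent [N] S.P. NOVIKOV, Multivalued functions and functionals. An analogue of the Morse theory, \emph{Soviet Math. Doklady} \textbf{24} (1981) 222--226

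\noindent [PRW] A. PAJITNOV, L. RUDOLPH and C. WEBER, The Morse--Novikov number for knots and links, \emph{St. Petersburg Math. J.} \textbf{13} (2002) 417--426
\par}

\end{document}
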